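\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bH}{\vec H}

\begin{document}

\title[A sharp pinching condition for mean curvature flow]{A sharp preserved pinching condition for mean curvature flow in higher codimension}
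\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimensions $n\ge120$ and in every codimension, mean curvature flow preserves the condition
\[
|A|^2+\tfrac12|R^\perp|+\sqrt{\sigma_1\sigma_2}\le\tfrac2nH^2,
\]
where $\sigma_1,\sigma_2$ are the two largest eigenvalues of the Gram matrix of the traceless shape operators. A closed immersion satisfying this condition either covers a product of two round spheres or develops only cylindrical singularities. The constant $2/n$ is optimal. The condition follows from $|A|^2\le\frac3{2n}H^2$, and this is the weakest scalar pinching which fits in an ODE-invariant cone with $H>0$. A version with smaller constants holds for all $n\ge7$. For $n\ge3000$ we also prove planarity and convexity estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularities of mean convex hypersurfaces moving by mean curvature are modeled on round cylinders \cite{H84,H90,HS,White}. In higher codimension, one would like to know how large a preserved curvature condition can be if it is to force the same behavior.

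Andrews and Baker \cite{AB} showed that $|A|^2\le cH^2$ is preserved when $c\le\frac4{3n}$. In this range, Naff \cite{Naff} and Lynch \cite{Lynch} proved that regions of high curvature are nearly hypersurfaces, and Lynch and Nguyen \cite{LN} proved that they are nearly convex. Baker and Nguyen \cite{BN} found a preserved condition for surfaces in $\R^4$ which involves the normal curvature. Recently, Chow \cite{Chow} constructed two preserved tensorial cones $\cC_1,\cC_2$ for $n\ge10$. They allow $|A|^2>\frac4{3n}H^2$, and lead to singularities modeled on $S^n$ and $S^{n-1}\times\R$.

There are two obstructions to enlarging these conditions. The first is geometric. The second comes from the ODE $\frac d{dt}A=\Q(A)$ associated with the evolution equation $(\nabla_t-\Delta)A=\Q(A)$. The calculations are in Appendix~\ref{app}.

\begin{example}\label{ex:product}
For $1\le k\le n-1$, the product $S^k(\sqrt{2k})\times S^{n-k}(\sqrt{2(n-k)})\subset\R^{n+2}$ satisfies $|A|^2=\frac2nH^2$. It shrinks homothetically, so its singularity is not cylindrical.
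\end{example}

\begin{example}\label{ex:ode}
Let $P_1=\frac1{\sqrt2}(e_1e_1^T-e_2e_2^T)$ and $P_2=\frac1{\sqrt2}(e_1e_2^T+e_2e_1^T)$, and let $\nu_1,\nu_2$ be orthonormal normal vectors. For $h,a,b>0$, set
\[
A=\Big(\frac h{\sqrt n}\Id+aP_1\Big)\otimes\nu_1+bP_2\otimes\nu_2.
\]
If $a+b>h$, then $H/|A|\to0$ along the solution of the ODE starting at $A$. For $a=b=h/2$ we have $|A|^2=\frac3{2n}H^2$.
\end{example}

We construct a preserved cone which reaches both obstructions. Let $A_\alpha$ be the shape operators in an orthonormal normal frame, and let $A^\circ_\alpha$ be their traceless parts. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of the matrix $(\ip{A_\alpha^\circ}{A_\beta^\circ})$. We define
\[
|R^\perp|^2=\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2,\qquad
\rho(A)=\tfrac12|R^\perp|+\sqrt{\sigma_1\sigma_2}.
\]
The function $\rho$ vanishes on hypersurfaces and on products of two spheres. It always satisfies $\rho\le|A^\circ|^2$. Our cone is
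\begin{equation}\label{eq:cone}
\cC=\Big\{A:\ \frac1\theta|A^\circ|^2+\rho(A)\le\frac1nH^2\Big\},\qquad
\theta=\begin{cases}\frac{n+5}{n+11},&7\le n<120,\\ 1,&n\ge120.\end{cases}
\end{equation}
For $n\ge120$ the condition reads
\[
|A|^2+\rho(A)\le\frac2nH^2.
\]
In these dimensions the products of Example~\ref{ex:product} lie on $\partial\cC$, and a tensor from Example~\ref{ex:ode} lies in $\cC$ exactly when $a+b\le h$. Moreover, the nonzero elements of both of Chow's cones lie in the interior of $\cC$.

\begin{mainthm}\label{thm:A}
Let $n\ge7$, let $M^n$ be closed and connected, and let $F:M\times[0,T)\to\R^{n+q}$ be a maximal mean curvature flow with $A(\cdot,0)\in\cC$.
\begin{enumerate}[label=(\roman*)]
\item We have $A\in\cC$ on $M\times[0,T)$.
\item Either the inequality in \eqref{eq:cone} is strict on $M\times(0,T)$, or $\theta=1$ and $F(\cdot,0)$ covers a product of two round spheres with $|A|^2=\frac2nH^2$.
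\item Suppose the first alternative holds. Let $x_0\in\R^{n+q}$ and $\lambda_i\to\infty$. A subsequence of the flows $\lambda_i(F(\cdot,T+\lambda_i^{-2}t)-x_0)$ converges for $t<0$, locally smoothly as immersions, to a finite union of static planes and round shrinking cylinders $S^{n-k}\times\R^k$ with $0\le k<n/2$. If $x_0$ is a singular point, at least one cylinder occurs.
\end{enumerate}
\end{mainthm}

Here $x_0$ is singular if $F(p_i,t_i)\to x_0$ and $|A(p_i,t_i)|\to\infty$ for some sequence $(p_i,t_i)$. Unions appear in (iii) because the immersion may intersect itself. The planes come from sheets whose curvature stays bounded up to time $T$.

Since $\rho\le|A^\circ|^2$, we obtain a statement under scalar pinching alone. In every dimension $n\ge7$ its constant exceeds $\frac4{3n}$.

\begin{corollary}\label{cor:scalar}
Conclusion (iii) holds if the initial immersion satisfies $|A|^2\le\frac3{2n}H^2$ and $n\ge120$, or $|A|^2\le\frac{3(n+7)}{2n(n+8)}H^2$ and $n\ge7$.
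\end{corollary}

In high dimensions we control all regions of large curvature. Write $\nu=\bH/H$ and $A=A_\nu\otimes\nu+\widehat A$.

\begin{mainthm}\label{thm:B}
Let $n\ge3000$, and suppose the first alternative in Theorem~\ref{thm:A}(ii) holds. For every $\varepsilon>0$ there is $H_\varepsilon<\infty$ such that
\[
|\widehat A|\le\varepsilon H\quad\text{and}\quad A_\nu\ge-\varepsilon H\Id\qquad\text{wherever }H\ge H_\varepsilon.
\]
\end{mainthm}

By Example~\ref{ex:product}, the constant $2/n$ cannot be increased in these theorems. The next result shows that the remaining constants are optimal among cones which satisfy the ODE hypothesis of the tensor maximum principle.

\begin{mainthm}\label{thm:C}
Let $n,q\ge2$. Let $\mathcal K$ be a closed cone which is invariant under the ODE, with $H>0$ on $\mathcal K\setminus\{0\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal K\supset\{|A|^2\le cH^2\}$, then $c\le\frac3{2n}$.
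\item If $\mathcal K\supset\{|A|^2+\gamma\rho\le\frac2nH^2\}$, then $\gamma\ge1$.
\end{enumerate}
\end{mainthm}

The dimensions $120$ and $3000$ come from our estimates, and we do not expect them to be optimal. We do not prove a canonical neighborhood theorem for $\cC$. We also do not know whether $|A|^2<\frac2nH^2$ at the initial time is enough by itself. For minimal submanifolds of spheres, the corresponding gap theorem was recently proved by Ge, Jia and Li \cite{GJL}.

As in \cite{Chow}, we describe the cone by a family of quadratic forms. We estimate the reaction terms with the DDVV inequality of Ge--Tang \cite{GT} and Lu \cite{Lu}, and with a commutator inequality of Lu. The use of the second Gram eigenvalue in a pinching condition goes back to Lu's work on minimal submanifolds. The use of the normal curvature in a preserved condition goes back to \cite{BN}.

The main difficulty lies in the gradient terms, because for $\theta=1$ the quadratic forms are degenerate on traceless tensors. This is why $\rho$ has two summands. The forms defining $|R^\perp|$ do not couple $\nabla^\perp\bH$ to the traceless part of $\nabla A$, but they lose too much on the trace part. The forms defining $\sqrt{\sigma_1\sigma_2}$ lose very little there, but they do couple the two parts. For the average of the two, both errors can be absorbed.

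Section~\ref{sec:prelim} introduces the quadratic forms, and Section~\ref{sec:preserved} proves preservation and rigidity. Section~\ref{sec:tangent} classifies the tangent flows. Section~\ref{sec:planar} proves Theorem~\ref{thm:B} by following Naff's idea \cite{Naff} of comparing $|\widehat A|^2$ with the defining function of the cone. Theorem~\ref{thm:C} is proved in the appendix.

\section{Evolution equations and quadratic forms}\label{sec:prelim}

\subsection{Notation}
Let $V=\R^n$ and $N=\R^q$. We may assume $q\ge2$. Matrices carry the Hilbert--Schmidt norm. For $X\in\Sym^2(V)\otimes N$ and $\xi\in N$ we write $X_\xi=\ip X\xi$. Endomorphisms of $N$ act on the second factor.

Let $\nu=\bH/H$; if $H=0$, let $\nu$ be any unit vector. We put
\[
B=A^\circ,\quad m=\frac{H^2}n,\quad s=|B|^2,\quad x=|B_\nu|^2,\quad y=s-x=|\widehat A|^2,\quad u=\frac s\theta+\rho.
\]
Thus $\cC=\{u\le m\}$, and $|A|^2\le\frac2nH^2$ on $\cC$.

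Write $\Box=\partial_t-\Delta$. Along the flow, $\nabla A\in\Sym^3(V)\otimes N$ by the Codazzi equation. By \cite{AB}, we have $(\nabla_t-\Delta)A=\Q(A)$ with
\[
\Q(A)_\alpha=\sum_\beta\ip{A_\alpha}{A_\beta}A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]].
\]
Let $G=(\ip{B_\alpha}{B_\beta})$ and $(\cD B)_\alpha=\sum_\beta[B_\beta,[B_\beta,B_\alpha]]$. Separating the trace gives
\begin{equation}\label{eq:Q}
\Q(A)^\circ=GB+\cD B+mB_\nu\otimes\nu,\qquad
\tfrac12\Box m=m(m+x)-\tfrac1n|\nabla^\perp\bH|^2.
\end{equation}

We use two published inequalities for real symmetric matrices. The DDVV inequality \cite{GT,Lu} states that
\begin{equation}\label{eq:ddvv}
\sum_{\alpha,\beta}|[X_\alpha,X_\beta]|^2\le\Big(\sum_\alpha|X_\alpha|^2\Big)^2.
\end{equation}
By \cite[Lemma~2]{Lu}, orthonormal symmetric matrices $X_0,\dots,X_k$ satisfy
\begin{equation}\label{eq:lu}
\sum_{i=1}^k|[X_0,X_i]|^2\le k+1.
\end{equation}
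In particular, $|[X,Y]|^2\le2|X|^2|Y|^2$.

\subsection{A family of quadratic forms}
Write $j=|R^\perp|$ and $\ell=2\sqrt{\sigma_1\sigma_2}$, so that $\rho=\frac12(j+\ell)$. Let $\omega\in\Lambda^2V\otimes\Lambda^2N$ satisfy $\sum_{\alpha,\beta}|\omega_{\alpha\beta}|^2\le1$. Let $P_1,P_2$ be orthonormal traceless symmetric matrices, and let $\xi_1,\xi_2\in N$ be orthonormal. Define
\begin{gather*}
\Psi_\omega(X)=\sum_{\alpha,\beta}\ip{\omega_{\alpha\beta}}{[X_\alpha,X_\beta]},\qquad
\Psi_P(X)=2\det\big(\ip{X_{\xi_a}}{P_b}\big)_{a,b=1,2},\\
\Psi=\tfrac12(\Psi_\omega+\Psi_P).
\end{gather*}
We call such a form $\Psi$ \emph{admissible}, and use the same letters for the associated symmetric bilinear forms. These forms depend only on $X^\circ$, and they vanish on tensors of the form $Y\otimes\xi$.

The maximum of $\Psi_\omega(X)$ over $\omega$ is $j(X)$. The maximum of $\Psi_P(X)$ is $\ell(X)$, since the largest $2\times2$ minor of a linear map in orthonormal bases is the product of its two largest singular values. Hence
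\[
\rho(X)=\max_\Psi\Psi(X)=\max_\Psi|\Psi(X)|.
\]
By \eqref{eq:ddvv} and $\ell\le\sigma_1+\sigma_2$, each of $\Psi_\omega,\Psi_P,\Psi$ has operator norm at most one.

Finally, $j$ and $\ell$ are multiples of the Hilbert--Schmidt norm of $\xi\wedge\xi'\mapsto[X_\xi,X_{\xi'}]$ and of the operator norm of $\xi\wedge\xi'\mapsto X^\circ_\xi\wedge X^\circ_{\xi'}$, respectively. Therefore every endomorphism $L$ of $N$ satisfies
\begin{equation}\label{eq:wedge}
j(LX)\le\|\Lambda^2L\|_{\rm op}\,j(X),\qquad \ell(LX)\le\|\Lambda^2L\|_{\rm op}\,\ell(X).
\end{equation}

\section{The preserved curvature condition}\label{sec:preserved}

\subsection{Reaction terms}
Set
\[
\Gamma(B)=|G|^2+j^2-s^2,\qquad s'=s-\sigma_1-\sigma_2.
\]
In an eigenbasis of $G$ we have $B_\alpha=\sqrt{\sigma_\alpha}P_\alpha$ with orthonormal $P_\alpha$, where we omit indices with $\sigma_\alpha=0$. For $\alpha\ne\beta$, let
\[
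e_{\alpha\beta}=\max\{|[P_\alpha,P_\beta]|^2-1,0\}.
\]
Applying \eqref{eq:lu} to those $\beta$ with $e_{\alpha\beta}>0$, we find
\begin{equation}\label{eq:rows}
\sum_{\beta\ne\alpha}e_{\alpha\beta}\le1\qquad\text{for every }\alpha.
\end{equation}

\begin{lemma}\label{lem:Gamma}
We have $\Gamma\le\frac12\rho(\rho+s')$ and $\Gamma\le\frac12\rho s$.
\end{lemma}

\begin{proof}
We have $\Gamma=\sum_{\alpha\ne\beta}(|[P_\alpha,P_\beta]|^2-1)\sigma_\alpha\sigma_\beta$. Since $|[P_\alpha,P_\beta]|^2\le2$, this gives $\Gamma\le\frac12j^2$.

Next, put $d_1=2\sigma_1\sigma_2-\sigma_2^2$ and $d_\alpha=\sigma_\alpha^2$ for $\alpha\ge2$. Then $2\sigma_\alpha\sigma_\beta\le d_\alpha+d_\beta$ for $\alpha\ne\beta$, because $t\mapsto2\sigma_1t-t^2$ is increasing on $[0,\sigma_1]$. By \eqref{eq:rows},
\[
\Gamma\le\sum_\alpha d_\alpha=2\sigma_1\sigma_2+\sum_{\alpha\ge3}\sigma_\alpha^2\le\tfrac12\ell(\ell+s').
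\]
Recall that $j\le s$ and $\ell+s'\le s$. So both assertions hold with $j$ in place of $\rho$, and also with $\ell$ in place of $\rho$. The lemma follows since $\rho\ge\min\{j,\ell\}$.
\end{proof}

\begin{proposition}\label{prop:reaction}
For every $A$ there is an admissible $\Psi$ with $\Psi(A)=\rho(A)$ and
\begin{equation}\label{eq:reaction}
\frac1\theta\ip B{\Q(A)}+\Psi(A,\Q(A))\le(m+x)u-(m-u)\Big(\frac y\theta+\frac\rho2\Big).
\end{equation}
If equality holds, $H>0$, and $A_\nu$ commutes with every $A_\alpha$, then $\rho=0$.
\end{proposition}

\begin{proof}
Take $\omega_{\alpha\beta}=[B_\alpha,B_\beta]/j$, or $\omega=0$ if $j=0$. If $\ell>0$, take for $\xi_1,\xi_2$ the first two eigenvectors of $G$, with $P_1,P_2$ as above. If $\ell=0$, choose them arbitrarily. Then $\Psi_\omega(B)=j$ and $\Psi_P(B)=\ell$.

Let $S$ be a symmetric endomorphism of $N$ whose two largest eigenvalues have sum $\lambda$. By \eqref{eq:wedge}, $\Psi_\omega(e^{tS}B)\le e^{\lambda t}j$ for $t\ge0$, with equality at $t=0$. The same holds for $\Psi_P$ and $\ell$. Differentiating gives
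\begin{equation}\label{eq:S}
\Psi_\omega(B,SB)\le\tfrac12\lambda j,\qquad\Psi_P(B,SB)\le\tfrac12\lambda\ell.
\end{equation}
We use this with $S=G$, where $\lambda=s-s'$, and with $S=\nu\otimes\nu$, where $\lambda=1$.

We claim that
\begin{equation}\label{eq:D}
\Psi(B,\cD B)\le s\rho.
\end{equation}
If $j=0$, then $\cD B=0$. So assume $j>0$, which implies $\ell>0$. For every $X$ we have $\ip{\cD B}X=j\Psi_\omega(B,X)$. Hence $|\cD B|\le j\sqrt s$, and $\Psi_\omega(B,\cD B)\le js$. Moreover, \eqref{eq:rows} gives
\begin{align*}
\Psi_P(B,\cD B)&=\sqrt{\sigma_1\sigma_2}\sum_{\alpha=1,2}\sum_\beta\sigma_\beta|[P_\alpha,P_\beta]|^2\\
&\le\sqrt{\sigma_1\sigma_2}\big((s-\sigma_1+\sigma_2)+(s-\sigma_2+\sigma_1)\big)=\ell s.
\end{align*}
This proves \eqref{eq:D}.

By \eqref{eq:Q}, \eqref{eq:S} and \eqref{eq:D}, $\theta$ times the left side of \eqref{eq:reaction} is at most
\[
s^2+\Gamma+mx+\theta\big(\tfrac12(s-s')\rho+s\rho+\tfrac12m\rho\big).
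\]
Lemma~\ref{lem:Gamma} gives $\Gamma\le\frac\theta2\rho(\rho+s')+\frac{1-\theta}2\rho s$. So the last expression is at most
\[
\theta u\Big(s+\frac\rho2\Big)+m\Big(x+\frac{\theta\rho}2\Big)
=\theta u(m+x)-(m-u)\Big(y+\frac{\theta\rho}2\Big)-(1-\theta)uy.
\]
This proves \eqref{eq:reaction}.

If $A_\nu$ commutes with every $A_\alpha$, then $\Psi_\omega(B,B_\nu\otimes\nu)=0$. When $m>0$, equality in \eqref{eq:reaction} requires equality in \eqref{eq:S} for $S=\nu\otimes\nu$. Hence $j=0$ and $\cD B=0$. Equality in \eqref{eq:D} then gives $\rho=0$.
\end{proof}

\subsection{Gradient terms}
For $Z\in V\otimes\Sym^2(V)\otimes N$, write $Z_k=Z(e_k,\cdot,\cdot)$ and $\Psi(Z)=\sum_k\Psi(Z_k)$. Suppose now that $Z\in\Sym^3(V)\otimes N$. Let $v_k=\tr Z_k$, with normal components $v^\alpha\in V$. We have the orthogonal decomposition
\begin{equation}\label{eq:split}
Z=E+W,\qquad W_k^\alpha=\frac{v_k^\alpha\Id+e_k(v^\alpha)^T+v^\alpha e_k^T}{n+2},\qquad|W|^2=\frac{3|v|^2}{n+2},
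\end{equation}
where $E$ is totally symmetric and traceless. For admissible $\Psi$, put
\[
K(Z)=|Z|^2+\theta\Psi(Z)-\frac{1+\theta}n|v|^2,\qquad\Omega(X)=|X|^2+\theta\Psi(X).
\]
The form $\Omega$ is nonnegative on $V\otimes\Sym^2(V)\otimes N$.

\begin{proposition}\label{prop:kato}
Let $C_\theta=\frac3{2(1-\theta)}$ if $\theta<1$, and let $C_1=27$. For every admissible $\Psi$ and every $Z\in\Sym^3(V)\otimes N$,
\begin{equation}\label{eq:kato}
K(Z)\ge\Omega(E)-\frac{2\theta\sqrt{C_\theta\Omega(E)}}{n+2}|v|
+\Big(\frac{3-\theta/\sqrt2}{n+2}-\frac{2\theta}{(n+2)^2}-\frac{1+\theta}n\Big)|v|^2.
\end{equation}
Consequently, $K(Z)\ge\kappa|v|^2$ for a constant $\kappa=\kappa(n)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the form $\Psi_\omega$.} The matrix $\sum_kE_k^\alpha W_k^\beta=\frac2{n+2}E^\alpha(v^\beta,\cdot,\cdot)$ is symmetric. Hence $\Psi_\omega(E,W)=0$. A direct calculation gives
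\[
\sum_k[W_k^\alpha,W_k^\beta]=\frac{v^\alpha(v^\beta)^T-v^\beta(v^\alpha)^T}{n+2},
\qquad\text{so}\qquad\Psi_\omega(W)\ge-\frac{\sqrt2}{n+2}|v|^2.
\]

\emph{Step 2: the form $\Psi_P$.} Identify the span of $\xi_1,\xi_2$ with $\C$, and let $P=(P_1+iP_2)/\sqrt2$. Then $P$ and $\bar P$ are orthonormal for the Hermitian product. The form $\Psi_P$ has eigenvalue $1$ on $\C P$, eigenvalue $-1$ on $\C\bar P$, and eigenvalue $0$ on the orthogonal complement.

Let $c'_k,c_k\in\C$ be the coefficients of $E_k$ along $P$ and $\bar P$. Let $\tilde v\in\C^n$ be the component of $v$ in the span of $\xi_1,\xi_2$. The coefficients of $W_k$ along $P$ and $\bar P$ are $\frac2{n+2}(\bar P\tilde v)_k$ and $\frac2{n+2}(P\tilde v)_k$. With $z=Pc'-\bar Pc$, we obtain
\[
|\Psi_P(E,W)|\le\frac2{n+2}|z||v|,\qquad\Psi_P(W)\ge-\frac4{(n+2)^2}|v|^2.
\]
Together with Step 1, this reduces \eqref{eq:kato} to the inequality
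\begin{equation}\label{eq:z}
|z|^2\le C_\theta\Omega(E).
\end{equation}

\emph{Step 3: proof of \eqref{eq:z} for $\theta<1$.} For a unit vector $e\in V$ we have $|P_ae|^2\le\frac12(1+P_a(e,e)^2)$. Bessel's inequality gives $P_1(e,e)^2+P_2(e,e)^2\le1$. Thus
\[
P\bar P+\bar PP=P_1^2+P_2^2\le\tfrac32\Id.
\]
It follows that $|z|^2\le\frac32(|c|^2+|c'|^2)\le\frac32|E|^2$, while $\Omega(E)\ge(1-\theta)|E|^2$.

\emph{Step 4: proof of \eqref{eq:z} for $\theta=1$.} Write $E=U+E'$ with $U_k=c_k\bar P$. Let $\Omega_\omega(X)=|X|^2+\Psi_\omega(X)$, so that $0\le\Omega_\omega(X)\le2|X|^2$. Then
\begin{equation}\label{eq:Omega}
2\Omega(E)=\Omega_\omega(E)+|E'|^2+|c'|^2.
\end{equation}
The total symmetrization of $U$ has squared norm $\frac13|c|^2+\frac23|Pc|^2$. Since $E$ is totally symmetric, $|E'|$ is at least the distance from $U$ to its symmetrization. Hence
\begin{equation}\label{eq:sym}
|c|^2-|Pc|^2\le\tfrac32|E'|^2.
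\end{equation}
Next, $j(U_k)=\vartheta|c_k|^2$, where
\[
\vartheta^2=\tfrac12|[P_1,P_2]|^2=\tfrac12|[P,\bar P]|^2=|P\bar P|^2-|P^2|^2\le1-|P^2|^2.
\]
Therefore $\Omega_\omega(U)\ge(1-\vartheta)|c|^2\ge\frac12|P^2|^2|c|^2$. The triangle inequality for the seminorm $\sqrt{\Omega_\omega}$ gives
\begin{equation}\label{eq:nil}
|P^2||c|\le\sqrt{2\Omega_\omega(E)}+2|E'|.
\end{equation}

We now write
\[
\bar Pc=\bar P^2Pc+\bar P(\Id-\bar PP)c.
\]
The Hermitian matrix $\bar PP$ lies between $0$ and $\Id$, so $|(\Id-\bar PP)c|^2\le|c|^2-|Pc|^2$. By \eqref{eq:sym} and \eqref{eq:nil},
\[
|z|\le|c'|+\sqrt{2\Omega_\omega(E)}+\big(2+\sqrt{3/2}\big)|E'|.
\]
Since $1+2+(2+\sqrt{3/2})^2<\frac{27}2$, the Cauchy--Schwarz inequality and \eqref{eq:Omega} prove \eqref{eq:z}.

\emph{Step 5: positivity.} Minimizing \eqref{eq:kato} over $\Omega(E)$ gives $K(Z)\ge\kappa|v|^2$, where
\[
(n+2)^2\kappa=\Big(2-\theta-\frac\theta{\sqrt2}\Big)(n+2)-2-4\theta-\frac{4(1+\theta)}n-\theta^2C_\theta.
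\]
For $n\ge120$ this exceeds $0.29\cdot122-34>0$. For $7\le n<120$, put $\delta=1-\theta=\frac6{n+11}$, so that $n+2=\frac6\delta-9$. Using $1+1/\sqrt2<1.708$, we get
\[
(n+2)^2\kappa\ge\frac{0.252}\delta+4.62-12.872\,\delta-\frac{8-4\delta}n.
\]
For $n=7$ the right side exceeds $0.13$. For $n\ge8$ we have $\delta\le\frac6{19}$, and the right side exceeds $0.79+4.62-4.07-1>0$.
\end{proof}

\subsection{Preservation and rigidity}
Fix a point $(p,t)$ of a flow, and choose $\Psi$ there by Proposition~\ref{prop:reaction}. Extend $\Psi$ by parallel transport in time and then along radial geodesics. The smooth function $u_\Psi=s/\theta+\Psi(A)$ satisfies $u_\Psi\le u$, with equality at $(p,t)$. At this point, \eqref{eq:Q} and \eqref{eq:reaction} give
\begin{equation}\label{eq:main}
\tfrac12\Box(u_\Psi-m)\le-\frac1\theta K(\nabla A)+\Big(m+x+\frac y\theta+\frac\rho2\Big)(u-m).
\end{equation}
Suppose in addition that $H>0$ and that $\varphi=u/m$ is at most $1$. The same equations and $K\ge0$ show that $\varphi_\Psi=u_\Psi/m$ satisfies
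\begin{equation}\label{eq:ratio}
\Box\varphi_\Psi-2\ip{\nabla\log m}{\nabla\varphi_\Psi}=\frac{\Box u_\Psi-\varphi\,\Box m}m\le-2(1-\varphi)y
\qquad\text{at }(p,t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
By \eqref{eq:main} and Proposition~\ref{prop:kato},
\[
\Box(u-m)\le C|A|^2\max\{u-m,0\}
\]
in the viscosity sense. The maximum principle gives (i).

Suppose $u=m$ at some point at a time $t_0>0$. By the strong maximum principle \cite{DaLio}, $u\equiv m$ on $M\times[0,t_0]$. At any point of $M\times(0,t_0]$, the corresponding function $u_\Psi-m$ has a maximum, so the left side of \eqref{eq:main} is nonnegative. It follows that $\nabla^\perp\bH=0$ and that equality holds in \eqref{eq:reaction}.

Thus $H$ is constant on each time slice, and it is positive because $M$ is closed. By the Ricci equation, $A_\nu$ commutes with every $A_\alpha$. Proposition~\ref{prop:reaction} now gives $\rho\equiv0$. So $s=\theta m>0$, the matrix $G$ has rank one, and
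\[
0=\tfrac12\Box(s-\theta m)=-|\nabla A|^2+s^2+mx-\theta m(m+x)=-|\nabla A|^2-(1-\theta)my.
\]
Hence $\nabla A=0$ and $R^\perp=0$. By continuity this also holds at $t=0$.

The common eigendistributions of the shape operators are then parallel. By the Gauss equation, the corresponding principal normals are mutually orthogonal. Moore's lemma \cite{Moore} shows that $F(\cdot,0)$ covers a product of umbilic factors, and these are round spheres because $M$ is closed. For a product of $r$ spheres, $G$ has rank $r-1$. So $r=2$. Such a product has $y>0$, which forces $\theta=1$.
\end{proof}

From now on we assume the first alternative in (ii). We move the initial time forward, so that $H>0$. By \eqref{eq:ratio} and the maximum principle, there is a constant $\varphi_0$ with
\begin{equation}\label{eq:margin}
\varphi\le\varphi_0<1\qquad\text{on }M\times[0,T).
\end{equation}

\subsection{Derivative estimates}

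\begin{lemma}\label{lem:deriv}
There are constants $C,c>0$ such that
\begin{equation}\label{eq:deriv}
|\nabla A|\le CH^2,\quad|\nabla^2A|\le CH^3,\quad|\nabla H^{-1}|+|\partial_tH^{-2}|+|\Delta H^{-2}|\le C.
\end{equation}
If $\Lambda=H(p,t)$ and $t\ge2c\Lambda^{-2}$, then $\frac12\Lambda\le H\le2\Lambda$ and $|\nabla^kA|\le C_k\Lambda^{k+1}$ on $B_{g(t)}(p,c\Lambda^{-1})\times[t-c\Lambda^{-2},t]$.
\end{lemma}

\begin{proof}
Choose $\gamma$ with $\frac2n<\gamma<\frac3{n+2}$. The function $f=\gamma H^2-|A|^2$ is comparable to $H^2$ and to $|A|^2$. By \eqref{eq:split},
\[
\Box f\ge2\Big(1-\frac{\gamma(n+2)}3\Big)|\nabla A|^2-Cf^2.
\]
These are the only properties of the pinching used in the proofs of \cite[Proposition~3.14 and Corollary~3.15]{Chow}. There the maximum principle is applied first to $|\nabla A|^2/f^2$, and then to $|\nabla^2A|^2/f^3+L|\nabla A|^2/f^2$ with $L$ large. This gives the first two bounds in \eqref{eq:deriv}, and they imply the third. The last assertion follows by integration and interior estimates.
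\end{proof}

\section{Cylindrical singularities}\label{sec:tangent}

We use two standard facts, in the form given in \cite[Lemmas~2.3 and~2.6]{Chow}.
\begin{enumerate}[label=(\alph*)]
\item A connected flow with $H>0$, $\widehat A=0$ and $\operatorname{rank}A_\nu\ge2$ lies in a fixed affine $(n+1)$-plane.
\item Consider a connected hypersurface flow with $H>0$ on which $|A|^2/H^2$ is a constant less than $1$. Then $\nabla A=0$, and the nonzero principal curvatures are equal.
\end{enumerate}
The rank condition in (a) follows from $|A|^2\le\frac2nH^2$.

\begin{lemma}\label{lem:shrinker}
Let $F:\Sigma\to\R^{n+q}$ be a connected proper immersion with polynomial volume growth. Suppose $\bH=-\frac12F^\perp$, $H>0$ and $\varphi<1$. Then $\Sigma$ is a round cylinder $S^{n-k}\times\R^k$ with $k<n/2$.
\end{lemma}

\begin{proof}
On the flow $\sqrt{-t}\,\Sigma$ we have $\partial_t\varphi=\frac12\ip F{\nabla\varphi}$ at $t=-1$. Put $w=m^2e^{-|F|^2/4}$. This weight is integrable since $H\le\frac12|F|$. The function $\varphi$ is locally semiconvex, being the maximum of a compact family of smooth functions. So \eqref{eq:ratio} implies
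\[
\operatorname{div}(w\nabla\varphi)\ge2w(1-\varphi)y
\]
in the sense of distributions. Testing with $\chi^2\varphi$, where $\chi$ is a cutoff function, gives
\[
\int\chi^2\big(\tfrac12|\nabla\varphi|^2+2\varphi(1-\varphi)y\big)w\le2\int|\nabla\chi|^2w.
\]
Letting $\chi\to1$, we find that $\varphi$ is constant and $\varphi y=0$. Since $y\le m\varphi$, we have $y=0$. Thus $\rho=0$, and $|A|^2/H^2$ is constant. By (a) and (b), $\Sigma$ is a round cylinder $S^{n-k}\times\R^k$. On this cylinder $\theta\varphi=\frac k{n-k}$, so $k<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
Let $F_i$ denote the rescaled flows. Huisken's monotonicity formula \cite{H90} bounds their area ratios. For all $a<b<0$ and $R>0$, it also gives
\begin{equation}\label{eq:huisken}
\int_a^b\int_{\{|F_i|\le R\}}\Big|\bH_i-\frac{F_i^\perp}{2t}\Big|^2d\mu\,dt\longrightarrow0.
\end{equation}
Fix $a,b,R$ and set $\Lambda=2+(R+2)/|b|$. We claim that $H_i\le\Lambda$ on $\{|F_i|\le R,\ a\le t\le b\}$ for large $i$.

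Let $U_i=\{|F_i|<R+1,\ a-1\le t\le b\}$. Suppose $H_i=\Lambda$ at a point of $U_i$. By Lemma~\ref{lem:deriv}, that point has a backward parabolic neighborhood, of measure bounded below, on which $H_i\ge\Lambda/2$ and $|F_i|\le R+2$. The integrand in \eqref{eq:huisken} is at least $1$ there. This is impossible for large $i$.

Hence the set $\{H_i>\Lambda\}$ is open and closed in $U_i$, and it is itself a proper flow in the ball of radius $R+1$. Suppose it meets $\{|F_i|\le R,\ a\le t\le b\}$. Then its spacetime measure is bounded below, by the local monotonicity formula \cite[Chapter~4]{Ecker}. This again contradicts \eqref{eq:huisken}, and the claim follows.

Since $|A_i|\le H_i$, interior estimates and the area bounds give locally smooth subconvergence to a properly immersed self-similar flow. Each component has Gaussian area at least $1$, so there are finitely many. By the bound on $|\nabla H^{-1}|$, each component has either $H\equiv0$ or $H>0$. In the first case $A\equiv0$, and the component is a plane. The bound on $|\partial_tH^{-2}|$ shows that the curvature of the corresponding sheet stays bounded up to time $T$. In the second case, \eqref{eq:margin} and Lemma~\ref{lem:shrinker} show that the component is a round cylinder.

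Finally, let $x_0$ be singular, and put $\psi=|F-x_0|^2+H^{-2}$. By \eqref{eq:deriv} we have $\Box\psi\ge-C$, so $\min_M\psi(\cdot,t)+Ct$ is nondecreasing. Since $x_0$ is singular, $\liminf_{t\to T}\min_M\psi=0$. Therefore
\[
\min_M\psi(\cdot,t)\le C(T-t).
\]
So each $F_i(\cdot,-1)$ has a point where $|F_i|^2+H_i^{-2}\le C$, and the limit has a nonflat component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Since $\rho\le s$, the cone $\cC$ contains the set $\{s\le\frac\theta{1+\theta}m\}$. This set equals $\{|A|^2\le\frac{1+2\theta}{(1+\theta)n}H^2\}$, and it excludes the products in Theorem~\ref{thm:A}(ii). Now substitute the value of $\theta$.
\end{proof}

\section{Planarity and convexity}\label{sec:planar}

In this section $n\ge3000$, so $\theta=1$. We regard $y=|A|^2-|A_\nu|^2$ as a smooth function of $A$ on $\{H>0\}$, and we write $f=m-u$.

\begin{lemma}\label{lem:planar}
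Suppose $f>0$. For every admissible $\Psi$ and every $Z\in\Sym^3(V)\otimes N$,
\[
\tfrac12Dy[\Q(A)]\le y(x+u),\qquad
\tfrac12\sum_kD^2y[Z_k,Z_k]+\frac yfK(Z)\ge0.
\]
\end{lemma}

\begin{proof}
Take a normal frame with $\nu_1=\nu$. The derivative of $\nu$ in the direction $\Q(A)$ is $\sum_{\alpha>1}\ip{A_1}{A_\alpha}\nu_\alpha$. It follows that
\[
\tfrac12Dy[\Q(A)]=y^2+\Gamma(\widehat A)+\sum_{\alpha>1}|[B_1,B_\alpha]|^2\le y^2+\tfrac12\rho y+2xy.
\]
Here we used Lemma~\ref{lem:Gamma} and $\rho(\widehat A)\le\rho(A)$, which follows from \eqref{eq:wedge}. This proves the first inequality.

For the second, normalize so that $m=1$. Then $x+y+\rho+f=1$. Put $\epsilon=2/\sqrt n<0.037$, and let a hat denote the component orthogonal to $\nu$. Write
\[
v_k=\sqrt n\,(\eta_k\nu+w_k)\quad\text{with }w_k\perp\nu,\qquad X_k=\ip A{w_k}.
\]
The matrices $X_k$ are traceless. Both $|X|$ and $|\sum_kX_ke_k|$ are at most $\sqrt y\,|w|$.

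The unit mean curvature direction of $A+tZ_k$ is
\[
\nu+tw_k-t^2\big(\eta_kw_k+\tfrac12|w_k|^2\nu\big)+O(t^3).
\]
Expanding $y(A+tZ_k)$ to second order, we obtain
\begin{equation}\label{eq:hess}
\tfrac12\sum_kD^2y[Z_k,Z_k]=\sum_k|\widehat Z_k-A_\nu\otimes w_k|^2-2\sum_k\ip{(Z_k)_\nu-\eta_kA_\nu}{X_k}-|X|^2.
\end{equation}

Let $Y_k=\widehat E_k-B_\nu\otimes w_k$. Then $\widehat Z_k-A_\nu\otimes w_k=Y_k+\widehat W_k^\circ$. By \eqref{eq:split}, the tensor $\widehat W^\circ$ is orthogonal to $\widehat E$, and
\[
|\widehat W^\circ|^2=\frac{2(n-1)}{n+2}|w|^2,\qquad
\Big|\sum_k\ip{\widehat W_k^\circ}{B_\nu\otimes w_k}\Big|\le\epsilon\sqrt x\,|w|^2.
\]
So the first sum in \eqref{eq:hess} is at least $|Y|^2+(2-\frac32\epsilon^2-2\epsilon\sqrt x)|w|^2$. Similarly,
\[
\Big|\sum_k\ip{(W_k)_\nu-\eta_kA_\nu}{X_k}\Big|\le(\epsilon+\sqrt x)\sqrt y\,|\eta||w|.
\]

It remains to estimate $\ip{E_\nu}X$. The form $\Psi$ vanishes on $\Sym^2(V)\otimes\nu$. Hence $\Omega(X\otimes\nu)=|X|^2$, and
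\[
\ip{E_\nu}X=\Omega(E,X\otimes\nu)-\Psi(Y,X\otimes\nu)-\sum_k\Psi(B_\nu\otimes w_k,X_k\otimes\nu).
\]
For $w_k\ne0$, let $L_k$ interchange $\nu$ and $w_k/|w_k|$ and vanish on the orthogonal complement of their span. The $k$-th term of the last sum equals $\frac12|w_k|^2\Psi(L_kB)$. By \eqref{eq:wedge}, its absolute value is at most $\frac12\rho|w_k|^2$. Therefore
\[
2|\ip{E_\nu}X|\le2\sqrt{y\,\Omega(E)}\,|w|+|Y|^2+(y+\rho)|w|^2.
\]

Since $n\ge3000$, \eqref{eq:kato} gives
\[
K(Z)\ge\tfrac34\Omega(E)+\Big(\frac{3-1/\sqrt2}{n+2}-\frac{110}{(n+2)^2}-\frac2n\Big)|v|^2
\ge\tfrac34\Omega(E)+\tfrac14(|\eta|^2+|w|^2).
\]
We combine these estimates and minimize over $\Omega(E)$ and $|\eta|$. The left side of the second inequality of the lemma is then at least $|w|^2$ times
\[
2-2y-\rho-\tfrac43f-4f(\epsilon+\sqrt x)^2+\frac y{4f}-\tfrac32\epsilon^2-2\epsilon\sqrt x.
\]
We have $x+y+\rho+f=1$ and $f\sqrt x\le(1-x)\sqrt x\le\frac25$. So this number is at least
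\[
\big[2x+\tfrac23f+\tfrac14(1-x-f)-4fx\big]-5.2\,\epsilon-5.5\,\epsilon^2.
\]
For fixed $f$, the bracket is affine in $x\in[0,1-f]$. At $x=0$ it is at least $\frac14$. At $x=1-f$ it equals $4(x-\frac13)^2+\frac29$. Since $5.2\,\epsilon+5.5\,\epsilon^2<\frac29$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:margin}, $\mu=\limsup_{H\to\infty}y/f$ is finite. Suppose $\mu>0$, and rescale about points at which this limit is approached. Lemma~\ref{lem:deriv} gives a smooth limit flow on a backward parabolic neighborhood of a point $(p,0)$. On this flow $f>0$ and $y\le\mu f$, with equality at $(p,0)$.

Choose $\Psi$ at $(p,0)$ as in \eqref{eq:main}. The smooth function $y+\mu(u_\Psi-m)$ is nonpositive and vanishes at $(p,0)$. By \eqref{eq:main} and Lemma~\ref{lem:planar}, at that point we have
\[
0\le\tfrac12\Box\big(y+\mu(u_\Psi-m)\big)\le y(x+u)-\mu(m+x)f=-yf<0.
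\]
This contradiction shows that $\mu=0$, which is the first estimate.

For the second estimate we use White's argument \cite{White}. Let $k_1\le\dots\le k_n$ be the eigenvalues of $A_\nu$, and suppose $\mu'=\liminf_{H\to\infty}k_1/H<0$. As before, we obtain a local limit flow with $k_1\ge\mu'H$ and equality at $(p,0)$. By the first estimate and fact (a), it is a hypersurface flow.

The tensor $S=A_\nu-\mu'H\Id$ is nonnegative, satisfies $(\nabla_t-\Delta)S=|A|^2S$, and has a null vector at $(p,0)$. By Hamilton's strong maximum principle \cite{Hamilton}, at some earlier time $\ker S$ is a nontrivial parallel distribution. On this distribution the principal curvature is $k_1<0$, while $k_n>0$. The metric splits locally, so the Gauss equation gives $k_1k_n=0$. This is a contradiction.
\end{proof}

\appendix
\section{The examples}\label{app}

\noindent\textit{Example~\ref{ex:product}.} A factor $S^l(\sqrt{2l})$ contributes $\frac12$ to $|A|^2$ and $\frac l2$ to $H^2$. So $|A|^2=1$ and $H^2=\frac n2$. All traceless shape operators are multiples of one matrix, so $\rho=0$.

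\medskip
\noindent\textit{Example~\ref{ex:ode}.} We have $[P_1,[P_1,P_2]]=2P_2$ and $[P_2,[P_2,P_1]]=2P_1$. Thus
\[
m=h^2,\qquad s=a^2+b^2,\qquad j=\ell=\rho=2ab.
\]
The ODE preserves this family of tensors and takes the form
\[
\dot h=(h^2+a^2)h,\qquad\dot a=(h^2+a^2+2b^2)a,\qquad\dot b=(2a^2+b^2)b.
\]
Put $\bar a=a/h$ and $\bar b=b/h$, and use the time variable $\int h^2dt$. Then
\[
\bar b'=\bar b(\bar a^2+\bar b^2-1),\qquad(\bar a+\bar b)'=\bar b\big((\bar a+\bar b)^2-1\big).
\]
If $\bar a+\bar b>1$ initially, then $\bar a+\bar b$ is increasing. Suppose it stays bounded. Then the new time runs to infinity, and $\bar b$ is integrable with bounded derivative. Hence $\bar b\to0$, and $\bar a$ tends to a limit greater than $1$. The equation for $\bar b$ then shows that $\bar b$ is eventually increasing, which is a contradiction. So $\bar a+\bar b\to\infty$, and $H/|A|\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
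By compactness, $H/|A|$ has a positive lower bound on $\mathcal K\setminus\{0\}$. So $\mathcal K$ contains no tensor from Example~\ref{ex:ode} with $a=b>h/2$. At $a=b=h/2$ we have $|A|^2=\frac3{2n}H^2$ and $\rho=\frac1{2n}H^2$. Both assertions follow by letting $a=b$ decrease to $h/2$.
\end{proof}

\noindent\textit{Chow's cones.} Let $n\ge120$ and $A\in\cC_1\cup\cC_2$. By the definitions of these cones and \cite[Lemma~3.2]{Chow},
\[
s\le\frac{n(n+1)}{(n-2)(2n-1)}\,m\le0.52\,m,\qquad\sum_\alpha B_\alpha^2\le\frac{2m}{n-2}\Id.
\]
Hence $j^2\le4|\sum_\alpha B_\alpha^2|^2\le\frac{8ms}{n-2}\le0.04\,m^2$. Since $\ell\le s$, we conclude that $u\le\frac32s+\frac12j\le0.88\,m$.

\end{document}
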